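\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Syzygies of general level algebras of socle degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the minimal free resolution of the algebra apolar to $s$ general cubics in $n$ variables, where $2s\le n+1$. We prove Boij's conjecture for these algebras on all but at most two diagonals of the Betti table, and we prove it in full for all but at most $2\sqrt n$ values of $s$. We also find the Green--Lazarsfeld index exactly, unless $s+1$ divides $n+2$ or $n+3$. The proofs rest on an elementary maximal rank theorem for linear systems indexed by subsets, and are valid in every characteristic.
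\end{abstract}

\maketitle

\section{Introduction}

Let $S=k[x_1,\dots,x_n]$, where $k$ is an infinite field. A graded Artinian quotient $A$ of $S$ is \emph{level} of socle degree $e$ and type $s$ if its socle is $A_e$ and has dimension $s$. By Macaulay duality, such algebras correspond to $s$-dimensional quotients of $S_e$, so it makes sense to speak of a general one. Iarrobino \cite{Ia} and Fr\"oberg and Laksov \cite{FL} showed that a general level algebra is \emph{compressed}, meaning that its Hilbert function is as large as possible. For $e=3$ and $2s\le n+1$, this Hilbert function is
\[ (1,\ n,\ sn,\ s). \]
This range contains every case in which a general level algebra of socle degree three satisfies a quadratic equation, and it is the range we consider.

The next invariants to ask for are the graded Betti numbers $\beta_{i,j}=\dim\Tor_i^S(A,k)_j$. Apart from $\beta_{0,0}=1$ and $\beta_{n,n+3}=s$, the only ones which can be nonzero are $\beta_{m-1,m}$ and $\beta_{m-2,m}$ for $2\le m\le n+1$. We call this pair the $m$th \emph{diagonal} of the Betti table. The Hilbert function determines the difference
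\begin{equation}\label{eq:difference}
\beta_{m-1,m}-\beta_{m-2,m}=\frac{n+3-(s+1)m}{m}\,(n-m+2)\binom{n+1}{m-2}.
\end{equation}
Boij \cite{Bo} conjectured that a general level algebra has the smallest Betti numbers compatible with its Hilbert function. In our range, this is the following statement.

\begin{conj}\label{conj:boij}
For a general level algebra of socle degree three and type $s\le (n+1)/2$, we have $\beta_{m-2,m}=0$ if $(s+1)m\le n+3$, and $\beta_{m-1,m}=0$ if $(s+1)m\ge n+3$.
\end{conj}

Boij's conjecture is the Artinian counterpart of Lorenzini's Minimal Resolution Conjecture for general points \cite{Lo}. The latter is true for sufficiently many points \cite{HS} but false in general \cite{EPSW}. Work on the Artinian side includes that of Hochster and Laksov \cite{HL}, Conca, Rossi and Valla \cite{CRV}, Migliore, Mir\'o-Roig and Nagel \cite{MMN}, and Boij, De Negri, De Stefani and Rossi \cite{BDDR}.

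In socle degree three, the strongest results come from curves. An Artinian reduction of a canonical curve of genus $n+2$ is level of type $1$. Thus Voisin's proof of Green's conjecture for general curves \cite{Vo1,Vo2} gives Conjecture \ref{conj:boij} for $s=1$ in characteristic $0$. In characteristic $2$, Kunte \cite{Ku} showed that it fails when $s=1$ and $n=2^\ell-3\ge5$. For $s\ge 2$, the corresponding curves have genus $s(n+2)$ and degree $(s+1)(n+1)$ in $\mathbb P^{n+1}$. When $s+1$ divides $n+3$, the expected shape of their resolution is the hypothesis under which Farkas' virtual Koszul divisors are actual divisors \cite{Fa}. Farkas proves this hypothesis for $n=2s-1$, and it has been checked by computer for $(n,s)=(6,2)$ and $(9,2)$, but it is open in general.

We prove the following.

\begin{thm}\label{thm:main}
Let $n\ge 3$ and $1\le s\le (n+1)/2$, and let $A$ be a general level quotient of $S$ of socle degree three and type $s$. For $2\le m\le n+1$, we have:
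\begin{itemize}
\item[(i)] $\beta_{m-2,m}=0$ if $(s+1)m\le n+1$;
\item[(ii)] $\beta_{m-1,m}=0$ if $sm\ge n+1$;
\item[(iii)] $\beta_{m-1,m}=0$ if $(s+1)(m-2)\ge n+1$.
\end{itemize}
\end{thm}

Recall that the \emph{Green--Lazarsfeld index} of $A$ is the largest $p$ such that $\beta_{i,j}=0$ whenever $i\le p$ and $j\ge i+2$.

\begin{cor}\label{cor:main}
In the situation of Theorem \ref{thm:main}:
\begin{itemize}
\item[(a)] For every $(n,s)$, Conjecture \ref{conj:boij} holds on all diagonals, with at most two consecutive exceptions.
\item[(b)] For every $(n,m)$, it holds on the $m$th diagonal for all types $s\neq\lfloor n/m\rfloor$. Consequently, for each $n$ it holds in full for all but at most $2\sqrt n$ types.
\item[(c)] If $s+1$ divides neither $n+2$ nor $n+3$, the Green--Lazarsfeld index of $A$ is
\[ \left\lfloor \frac{n+3}{s+1}\right\rfloor-2. \]
Otherwise, it is either this number or one less.
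\end{itemize}
\end{cor}

We do not prove the whole of Conjecture \ref{conj:boij}. The triples which Theorem \ref{thm:main} does not cover are exactly those with
\begin{equation}\label{eq:remaining}
s=\lfloor n/m\rfloor\qquad\text{and}\qquad n+2\le (s+1)m\le n+2s+2.
\end{equation}
Kunte's examples show that some of these must be excluded from any statement valid in all characteristics. We also make no claim about curves, since a general level algebra need not be an Artinian reduction of one.

The two Betti numbers on a diagonal are the dimensions of the kernel and cokernel of a single map, which depends linearly on the $s$ cubics. It therefore suffices to exhibit cubics for which this map has maximal rank. We take cubics involving no squarefree monomials. The map then becomes block triangular. One diagonal block, and the transpose of the other, belong to a single family of linear maps, which we call difference systems. Our main technical result, Theorem \ref{thm:system}, says that a general difference system is injective as soon as its dimensions allow.

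To prove it, we give the coefficients very different orders of magnitude and eliminate one dominant term at a time. Ranks of multiplication maps on curves are bounded by arguments of this general kind in \cite{JP} and \cite{LOTZ}. Here the dominant terms are selected by a weighted form of the bracketing of subsets used by Greene and Kleitman \cite{GK}.

The proofs do not depend on any of the results quoted above. In \S\ref{sec:criterion} we give the elimination criterion, and in \S\ref{sec:systems} we apply it to difference systems. In \S\ref{sec:reduction} we relate the Betti numbers to these systems. Part (i) of Theorem \ref{thm:main} is proved in \S\ref{sec:surj}, and parts (ii) and (iii) in \S\ref{sec:inj}. In \S\ref{sec:remaining} we deduce Corollary \ref{cor:main} and bound the Betti numbers on the remaining diagonals.

The characteristic of $k$ is arbitrary throughout. We write $[n]=\{1,\dots,n\}$, and abbreviate $J\cup\{j\}$ and $I\smallsetminus\{j\}$ to $J+j$ and $I-j$.

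\section{A criterion for full rank}\label{sec:criterion}

In this section we consider linear equations whose coefficients depend linearly on an ordered list of parameters. The same parameter may occur in many equations.

\begin{notn}\label{notn:pivot}
Let $X$ be a finite-dimensional vector space, and suppose we are given finitely many expressions
\[ E_\alpha=\sum_{u=1}^N W_u\,\ell_{\alpha,u},\qquad \ell_{\alpha,u}\in X^*, \]
in parameters $W_1,\dots,W_N$. For each $\alpha$, choose an index $u(\alpha)$. We call $W_{u(\alpha)}$ the \textbf{pivot} of $E_\alpha$, and $\ell_\alpha=\ell_{\alpha,u(\alpha)}$ its \textbf{pivot form}.
\end{notn}

\begin{lem}\label{lem:criterion}
Suppose that
\begin{itemize}
\item[(a)] whenever $u<u(\alpha)$, the form $\ell_{\alpha,u}$ lies in the span of the pivot forms $\ell_\gamma$ with $u(\gamma)<u$;
\item[(b)] the pivot forms span $X^*$.
\end{itemize}
Then for general $(W_1,\dots,W_N)\in k^N$, the $E_\alpha$ span $X^*$.
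\end{lem}

\begin{proof}
We have to show that some maximal minor is a nonzero polynomial in the $W_u$. It is enough to check this after extending scalars to $k(z)$ and substituting
\[ W_u=z^{-2^{N-u+1}}. \]
Suppose that a nonzero $\phi\in X\otimes k(z)$ is annihilated by all the $E_\alpha$. After scaling, $\phi$ is regular and nonzero at $z=0$. Writing $\ord$ for the order of vanishing at $z=0$, we claim that
\begin{equation}\label{eq:order}
\ord \ell_\alpha(\phi)\ge 2^{N-u(\alpha)}\quad\text{for all }\alpha.
\end{equation}

We use induction on $v=u(\alpha)$. For $u>v$, the term $W_u\ell_{\alpha,u}(\phi)$ has order at least $-2^{N-v}$. For $u<v$, hypothesis (a) and the induction hypothesis give $\ord\ell_{\alpha,u}(\phi)\ge 2^{N-u+1}$, so $W_u\ell_{\alpha,u}(\phi)$ has nonnegative order. Since $E_\alpha(\phi)=0$, the remaining term $W_v\ell_\alpha(\phi)$ has order at least $-2^{N-v}$. This is \eqref{eq:order}.

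It follows that every pivot form vanishes on $\phi(0)\ne0$, contradicting (b).
\end{proof}

\section{Difference systems and an example}\label{sec:systems}

\begin{defn}\label{defn:system}
Fix integers $a,b\ge1$ and $2\le m\le n+1$. Let $X$ be the space of collections of functions $\phi_I\colon I\to k^b$, indexed by the $m$-element subsets $I\subseteq[n]$, where each $\phi_I$ is taken modulo constant functions. Let $Y$ be the space of $k^a$-valued functions on the set of pairs $(J,i)$, where $J\subseteq[n]$ has $m-1$ elements and $i\in J$.

Fix arbitrary signs $\epsilon(J,i,j)=\pm1$. Given linear maps $w_{ij}\colon k^b\to k^a$ for all $i\ne j$, the associated \textbf{difference system of type $(m;a,b)$} on $[n]$ is the map $\Phi_w\colon X\to Y$ defined by
\[ \Phi_w(\phi)(J,i)=\sum_{j\notin J}\epsilon(J,i,j)\,w_{ij}\bigl(\phi_{J+j}(j)-\phi_{J+j}(i)\bigr). \]
\end{defn}

We have
\begin{equation}\label{eq:dims}
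\dim X=b(m-1)\binom nm,\qquad \dim Y=a(m-1)\binom n{m-1}.
\end{equation}
Thus $\dim X\le\dim Y$ if and only if $b(n-m+1)\le am$, and the cases of equality agree.

\begin{thm}\label{thm:system}
If $b(n-m+1)\le am$, then $\Phi_w$ is injective for general $w$.
\end{thm}

If $m=n+1$ then $X=0$, so in the proof we assume $m\le n$. We begin by specializing $w$ and ordering the parameters which remain.

\begin{notn}\label{notn:tokens}
A \textbf{token} is a pair $\tau=(i,c)\in[n]\times[a]$, and its \textbf{owner} is $o(\tau)=i$. Tokens are ordered lexicographically. Choose linear forms $\lambda_\tau$ on $k^b$ such that any $b$ of them, with distinct indices, form a basis of $(k^b)^*$. For $\tau=(i,c)$, take the $c$th component of $w_{ij}$ to be $W_{\tau,j}\lambda_\tau$, where $W_{\tau,j}$ is a scalar parameter. The components of $\Phi_w$ are then
\[ E(J,\tau)=\sum_{j\notin J}\pm W_{\tau,j}\,\ell(J+j,\tau,j)\qquad (o(\tau)\in J), \]
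where
\[ \ell(I,\tau,j)=\lambda_\tau\bigl(\phi_I(j)-\phi_I(o(\tau))\bigr). \]

We call $W_{\tau,j}$ \textbf{forward} if $o(\tau)<j$, and \textbf{backward} if $o(\tau)>j$. All forward parameters are placed before all backward ones. Within each of the two groups, we order by increasing $j$, and for fixed $j$ by decreasing $\tau$.
\end{notn}

The pivots will be chosen by the following procedure.

\begin{defn}\label{defn:stack}
Given $H\subseteq[n]$, start with an empty stack and read $j=1,\dots,n$ in turn. If $j\in H$, put the $a$ tokens owned by $j$ on top of the stack, in increasing order. If $j\notin H$, remove the top $b$ tokens, or all of them if there are fewer than $b$.

Let $\Sigma_j(H)$ be the stack just before $j$ is read, and $\Sigma_\infty(H)$ the stack at the end. Let $P_j(H)$ consist of the top $\min\{b,|\Sigma_j(H)|\}$ tokens of $\Sigma_j(H)$, and define the \textbf{deficit} $d_j(H)=b-|P_j(H)|$.

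Now go through the elements $j\notin H$ a second time, in increasing order, and deal out the tokens of $\Sigma_\infty(H)$ from the top. Give $d_j(H)$ tokens to $j$, or all the remaining ones if there are fewer. Let $Q_j(H)$ be the set of tokens given to $j$.
\end{defn}

Four properties follow directly from the definition.
\begin{itemize}
\item[(S1)] The tokens in a stack increase from bottom to top.
\item[(S2)] $\Sigma_j(H)$, $P_j(H)$ and $d_j(H)$ depend only on the elements of $H$ less than $j$.
\item[(S3)] For $o(\tau)\in H$, whether $\tau$ lies in $\Sigma_\infty(H)$ depends only on the elements of $H$ greater than $o(\tau)$.
\item[(S4)] If $j\notin H$ and $d_j(H)>0$, the stack is empty just after $j$ is read. In particular, every token of $Q_j(H)$ has owner greater than $j$.
\end{itemize}

Let $|J|=m-1$ and $o(\tau)\in J$. There is at most one $j\notin J$ with $\tau\in P_j(J)\cup Q_j(J)$. If there is one, we take $W_{\tau,j}$ as the pivot of $E(J,\tau)$. If there is none, we discard $E(J,\tau)$. By (S2) and (S4), the pivot forms involving a given $\phi_I$ are then, up to sign,
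\begin{align}
&\ell(I,\tau,j)\quad\text{for } j\in I,\ \tau\in P_j(I), &&\text{with forward pivot }W_{\tau,j};\label{eq:forward}\\
&\ell(I,\tau,j)\quad\text{for } j\in I,\ \tau\in Q_j(I-j), &&\text{with backward pivot }W_{\tau,j}.\label{eq:backward}
\end{align}
We refer to these as the forward and backward forms of $I$ at $j$.

\begin{lem}\label{lem:forward}
Let $j\in I$. Suppose that the forward forms of $I$ at all $j'\le j$ vanish on $\phi$. Then $\ell(I,\tau,j)$ vanishes on $\phi$ for every $\tau\in\Sigma_j(I)$.
\end{lem}

\begin{proof}
We use induction on $j$. If $|\Sigma_j(I)|\le b$, then $\Sigma_j(I)=P_j(I)$ and there is nothing to prove. Otherwise, let $i$ be the owner of the top token, so that $i\in I$ and $i<j$. Each $\tau\in\Sigma_j(I)$ is either owned by $i$ or lies in $\Sigma_i(I)$. By induction, we therefore have
\[ \lambda_\tau(\phi_I(i))=\lambda_\tau(\phi_I(o(\tau)))\quad\text{for all }\tau\in\Sigma_j(I). \]
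Comparing with the forward forms at $j$, we see that $\lambda_\tau(\phi_I(j)-\phi_I(i))=0$ for the $b$ tokens $\tau\in P_j(I)$. Hence $\phi_I(j)=\phi_I(i)$, and the displayed equality becomes the desired statement.
\end{proof}

\begin{lem}\label{lem:backward}
Assume $b(n-m+1)\le am$. Suppose that all forward forms of $I$ vanish on $\phi$, and choose the representative of $\phi_I$ with $\phi_I(\max I)=0$.
\begin{itemize}
\item[(a)] We have $\lambda_\tau(\phi_I(o(\tau)))=0$ for all $\tau\in\Sigma_\infty(I)$.
\item[(b)] Let $j\in I$. If the backward forms of $I$ at all $j'\le j$ also vanish on $\phi$, then $\phi_I(j)=0$.
\end{itemize}
\end{lem}

\begin{proof}
A token in $\Sigma_\infty(I)$ is either owned by $\max I$ or lies in $\Sigma_{\max I}(I)$, so (a) follows from Lemma \ref{lem:forward}.

We prove (b) by induction on $j$. It suffices to find $b$ distinct tokens $\tau$ with $\lambda_\tau(\phi_I(j))=0$. Set $J=I-j$, and write $d_h=d_h(J)$ and $Q_h=Q_h(J)$ for $h\notin J$. We have three sources of such tokens.
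\begin{enumerate}
\item The $b-d_j$ tokens of $P_j(I)$. These have $o(\tau)<j$, so $\phi_I(o(\tau))=0$ by induction, and we apply \eqref{eq:forward}.
\item The tokens of $Q_j$. These have $o(\tau)>j$ by (S4), so they lie in $\Sigma_\infty(I)$ by (S3), and we apply (a) and \eqref{eq:backward}.
\item The tokens of $\Sigma_\infty(I)$ owned by $j$, to which (a) applies directly.
\end{enumerate}
The three sets are disjoint, as one sees from their owners. If $|Q_j|=d_j$, the first two suffice.

Suppose then that $|Q_j|<d_j$. In this case all of $\Sigma_\infty(J)$ is dealt out to elements $h\le j$. With all sums taken over $h\notin J$, this gives
\[ |\Sigma_\infty(J)|\le |Q_j|+\sum_{h<j}d_h. \]
On the other hand, counting the tokens added to and removed from the stack gives
\[ |\Sigma_\infty(J)|=a(m-1)-b(n-m+1)+\sum_h d_h\ \ge\ -a+\sum_h d_h. \]
Setting $D=\sum_{h>j}d_h$, we conclude that
\begin{equation}\label{eq:survive}
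a-D\ge d_j-|Q_j|.
\end{equation}

Now compare the stacks of $I$ and $J$. Just after $j$ is read, the stack of $J$ is empty by (S4), while the stack of $I$ is a pile $\Pi$ whose top $a$ tokens are owned by $j$. At every later time, the stack of $I$ consists of the stack of $J$ lying on top of what remains of $\Pi$. Reading an element $h>j$ outside $J$ removes at most $d_h$ tokens from $\Pi$. Therefore at least $a-D$ tokens owned by $j$ lie in $\Sigma_\infty(I)$. By \eqref{eq:survive}, the three sources together provide at least $b$ tokens.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:system}]
Injectivity is an open condition on $w$, so it is enough to verify the hypotheses of Lemma \ref{lem:criterion} for the equations $E(J,\tau)$ which we have kept. Hypothesis (b) follows from Lemma \ref{lem:backward}(b).

For hypothesis (a), let $W_{\tau,j}$ be the pivot of $E(J,\tau)$. Let $W_{\tau,h}$, with $h\notin J$, be an earlier parameter, and put $I=J+h$. We must show that $\ell(I,\tau,h)$ vanishes on any $\phi$ annihilated by all pivot forms whose pivots precede $W_{\tau,h}$.

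First suppose that $W_{\tau,h}$ is forward. Then $o(\tau)<h$, and $\tau$ is still in the stack of $J$ after $h$ is read. By (S2), we have $\tau\in\Sigma_h(I)\smallsetminus P_h(I)$. By (S1), the tokens of $P_h(I)$ are larger than $\tau$. Thus the pivots of all forward forms of $I$ at elements $j'\le h$ precede $W_{\tau,h}$, and Lemma \ref{lem:forward} gives the required vanishing.

Next suppose that $W_{\tau,h}$ is backward. Then so is the pivot, so $\tau\in Q_j(J)$ and $h<j<o(\tau)$. The tokens of $Q_h(J)$ were dealt before $\tau$, so they are larger than $\tau$. Thus $W_{\tau,h}$ is preceded by the pivots of all forward forms of $I$, and of all backward forms of $I$ at elements $j'\le h$. Normalize $\phi_I$ as in Lemma \ref{lem:backward}. Part (b) of that lemma gives $\phi_I(h)=0$. Moreover $\tau\in\Sigma_\infty(I)$ by (S3), so part (a) gives $\lambda_\tau(\phi_I(o(\tau)))=0$. Hence $\ell(I,\tau,h)$ vanishes on $\phi$.
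\end{proof}

\begin{cor}\label{cor:system-surj}
If $n-m+1\ge am$, a general difference system of type $(m;a,1)$ on $[n]$ is surjective.
\end{cor}

\begin{proof}
Let $\Omega\subseteq[n]$ have $(a+1)m-1$ elements. The map $\Phi_w$ sends the summands of $X$ with $I\subseteq\Omega$ into the summands of $Y$ with $J\subseteq\Omega$. The resulting map is a difference system on $\Omega$, which is bijective for general $w$ by Theorem \ref{thm:system} and \eqref{eq:dims}. A general $w$ has this property for all $\Omega$ at once, and every $J$ lies in some $\Omega$.
\end{proof}

\begin{ex}
Take $n=5$, $m=3$ and $a=b=1$, so that $\Phi_w$ is a $20\times20$ matrix. We identify tokens with their owners and take all $\lambda_\tau=1$. In the table, the entry $i\to j$ under $J$ means that $E(J,i)$ has pivot $W_{i,j}$. Backward pivots are starred.
\[
\begin{array}{c|c|c|c|c}
\{1,2\}&\{1,3\}&\{1,4\}&\{1,5\}&\{2,3\}\\ \hline
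1\to4&1\to2&1\to2&1\to2&2\to5\\
2\to3&3\to4&4\to5&5\to3^*&3\to4\\ \hline\hline
\{2,4\}&\{2,5\}&\{3,4\}&\{3,5\}&\{4,5\}\\ \hline
2\to3&2\to3&3\to1^*&3\to4&4\to2^*\\
4\to5&5\to1^*&4\to5&5\to1^*&5\to1^*
\end{array}
\]
View each entry as an edge on the set $J+j$. Then every three-element set receives a spanning tree, which is hypothesis (b) of Lemma \ref{lem:criterion}. To illustrate hypothesis (a), note that the pivot $W_{1,4}$ of $E(\{1,2\},1)$ is preceded by $W_{1,3}$, whose coefficient is $\pm(\phi_I(3)-\phi_I(1))$ for $I=\{1,2,3\}$. This is a combination of the pivot forms of $E(\{1,3\},1)$ and $E(\{1,2\},2)$. Their pivots $W_{1,2}$ and $W_{2,3}$ both precede $W_{1,3}$.
\end{ex}

\section{Reduction to difference systems}\label{sec:reduction}

We return to level algebras. Write $V=S_1$. Given a linear map $F\colon S_3\to k^s$, let $A_F$ be the quotient of $S$ by all forms of degree at least $4$, together with the forms $f$ of degree $d\le3$ such that $F(fS_{3-d})=0$. The level quotients of socle degree three and type $s$ are the $A_F$ with $F$ surjective.

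We recall why the general Hilbert function is as stated.

\begin{lem}\label{lem:compressed}
If $2s\le n+1$ and $F$ is general, then $A=A_F$ has
\[ A_1=V,\qquad A_2=\Hom(V,k^s),\qquad A_3=k^s. \]
The multiplication $V\otimes A_2\to A_3$ is evaluation.
\end{lem}

\begin{proof}
By definition, $A_2$ is the image of the map $S_2\to\Hom(V,k^s)$ sending $q$ to $x\mapsto F(qx)$. If this map is surjective, then $F$ is surjective and no nonzero linear form vanishes in $A$, so all the assertions follow. Surjectivity is an open condition, so one example suffices.

Since $sn\le\dim S_2$, we can choose $sn$ points of $V^*$ which impose independent conditions on quadrics and are divided into $s$ bases. Let the $c$th component of $F$ be the sum of the evaluations at the points $P$ of the $c$th basis. Then the $c$th component of the image of $q$ is $\sum_P q(P)P$, and the map is surjective.
\end{proof}

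\begin{notn}\label{notn:koszul}
Fix $m$ with $2\le m\le n+1$. We write an element of $\bigwedge^{m-1}V\otimes V$ as an array of scalars $\xi(J;j)$, alternating in the $(m-1)$-tuple $J$, with $j\in[n]$. Likewise, we write an element of $\bigwedge^{m-2}V\otimes\Hom(V,k^s)$ as an array of vectors $\zeta(T;i)\in k^s$, alternating in the $(m-2)$-tuple $T$. A set used as a tuple is listed in increasing order.

Let $C$ be the quotient of $\bigwedge^{m-1}V\otimes V$ by the arrays $\xi(J;j)=\omega(j,J)$, for $\omega\in\bigwedge^mV$. Let $Z$ be the kernel of the contraction
\[ \kappa\colon{\textstyle\bigwedge^{m-2}}V\otimes\Hom(V,k^s)\to{\textstyle\bigwedge^{m-3}}V\otimes k^s,\qquad(\kappa\zeta)(R)=\sum_i\zeta(i,R;i). \]
For an arbitrary $F$, define $\mu_F\colon C\to Z$ by
\begin{equation}\label{eq:mu}
(\mu_F\xi)(T;i)=\sum_{h,j}\xi(h,T;j)\,F(x_hx_jx_i).
\end{equation}
This is well defined and takes values in $Z$, because $F(x_hx_jx_i)$ is symmetric in its indices.
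\end{notn}

\begin{prop}\label{prop:betti}
For $F$ as in Lemma \ref{lem:compressed}, we have
\[ \beta_{m-1,m}=\dim\ker\mu_F,\qquad\beta_{m-2,m}=\dim\coker\mu_F. \]
If $\mu_F$ is injective (respectively, surjective) for even one linear map $F\colon S_3\to k^s$, then a general level algebra has $\beta_{m-1,m}=0$ (respectively, $\beta_{m-2,m}=0$).
\end{prop}

\begin{proof}
The groups $\Tor^S_\bullet(A,k)_m$ are the homology of the Koszul complex
\[ 0\to{\textstyle\bigwedge^m}V\to{\textstyle\bigwedge^{m-1}}V\otimes A_1\to{\textstyle\bigwedge^{m-2}}V\otimes A_2\to{\textstyle\bigwedge^{m-3}}V\otimes A_3\to0. \]
By Lemma \ref{lem:compressed}, the first differential has cokernel $C$, the second is \eqref{eq:mu}, and the third is $\kappa$. This gives the first assertion. The second follows by semicontinuity, since $C$ and $Z$ do not depend on $F$.
\end{proof}

In this complex the first differential is injective for $m\geq 1$, and $\kappa$ is surjective for $m\le n+2$ and bijective for $m=n+2$. This accounts for the shape of the Betti table described in the introduction. It also gives
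\[ \dim C=(m-1)\binom{n+1}m,\qquad\dim Z=s(n-m+2)\binom{n+1}{m-2}, \]
and hence \eqref{eq:difference}.

We now specialize the cubics.

\begin{notn}\label{notn:special}
Given vectors $f_i\in k^s$, and vectors $w_{ij}\in k^s$ for $i\ne j$, define $F$ by
\[ F(x_i^3)=f_i,\qquad F(x_i^2x_j)=w_{ij},\qquad F(x_hx_ix_j)=0\ \text{ for $h,i,j$ distinct}. \]
Decompose $C=C'\oplus C''$, where $C'$ consists of the classes of arrays supported on pairs $(J;j)$ with $j\notin J$, and $C''$ of those supported on pairs with $j\in J$. Decompose $Z=Z'\oplus Z''$ in the same way, according to whether $i\notin T$ or $i\in T$.
\end{notn}

\begin{prop}\label{prop:blocks}
For $F$ as in Notation \ref{notn:special}, we have $\mu_F(C')\subseteq Z'$. Let
\[ \mu'\colon C'\to Z',\qquad \mu''\colon C''=C/C'\to Z/Z'=Z'' \]
be the induced maps. Then:
\begin{itemize}
\item[(a)] $\mu'$ is a difference system of type $(m;s,1)$ with coefficients $w_{ij}$;
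\item[(b)] the transpose of $\mu''$ is a difference system of type $(n-m+3;1,s)$, whose coefficients are the $w_{ij}$ viewed as linear forms on $(k^s)^*$.
\end{itemize}
\end{prop}

\begin{proof}
For this $F$, formula \eqref{eq:mu} becomes
\begin{equation}\label{eq:mu-special}
(\mu_F\xi)(T;i)=\xi(i,T;i)f_i+\sum_{j\ne i}\Bigl(\bigl(\xi(i,T;j)+\xi(j,T;i)\bigr)w_{ij}+\xi(j,T;j)\,w_{ji}\Bigr).
\end{equation}

Suppose $\xi\in C'$. If $i\in T$, every term of \eqref{eq:mu-special} vanishes, so $\mu_F\xi\in Z'$. For $I=J+j$ with $j\notin J$, put
\[ \phi_I(j)=\sgn(j,J)\,\xi(J;j), \]
where $\sgn$ is the sign of the permutation which sorts a tuple. The arrays coming from $\bigwedge^mV$ are exactly those for which every $\phi_I$ is constant. This identifies $C'$ with the space $X$ of Definition \ref{defn:system}. The equation $\kappa\zeta=0$ does not involve the coordinates with $i\notin T$, so $Z'$ is identified with $Y$ by $(T;i)\mapsto(T+i,i)$. For $i\notin T$, formula \eqref{eq:mu-special} reads
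\[ (\mu_F\xi)(T;i)=\sum_{j\notin T+i}\sgn(j,i,T)\bigl(\phi_{T+i+j}(j)-\phi_{T+i+j}(i)\bigr)w_{ij}. \]
This proves (a).

For (b), an element of $Z''$ consists of vectors $\zeta(i,R;i)$, indexed by the $(m-3)$-element sets $R$ and the $i\notin R$, whose sum over $i$ is zero for each $R$. Thus an element of $(Z'')^*$ is a collection of functions
\[ \psi_R\colon[n]\smallsetminus R\to(k^s)^*, \]
each taken modulo constants. (For $m=2$ there are no such sets, and $Z''=0$.) By \eqref{eq:mu-special},
\begin{equation}\label{eq:mu2}
(\mu''\xi)(i,R;i)=\sum_{j\notin R+i}\bigl(\xi(j,i,R;i)\,w_{ij}-\xi(i,j,R;j)\,w_{ji}\bigr).
\end{equation}
Pairing with $\psi$ and interchanging $i$ and $j$ in the second term, we get
\[ \langle\psi,\mu''\xi\rangle=\sum_R\ \sum_{\substack{i,j\notin R\\ i\ne j}}\xi(j,i,R;i)\,\bigl\langle\psi_R(i)-\psi_R(j),\,w_{ij}\bigr\rangle. \]
The scalars $\xi(i,T;i)$, for $|T|=m-2$ and $i\notin T$, are coordinates on $C''$. The coefficient of $\xi(i,T;i)$ in the last expression is
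\[ \sum_{j\in T}\pm\bigl\langle\psi_{T-j}(j)-\psi_{T-j}(i),\,w_{ij}\bigr\rangle. \]
Now let $J=[n]\smallsetminus T$. Then $|J|=n-m+2$ and $i\in J$, the sum runs over $j\notin J$, and $\psi_{T-j}$ is a function on $J+j$. This is the asserted difference system.
\end{proof}

\section{Surjectivity}\label{sec:surj}

We first record what the results of \S\ref{sec:systems} say about the two blocks.

\begin{prop}\label{prop:surj}
For general $w$, the map $\mu'$ is surjective if $(s+1)m\le n+1$, and the map $\mu''$ is surjective if $(s+1)(m-2)\le n+1$. If $(s+1)(m-2)=n+1$, then $\mu''$ is bijective.
\end{prop}

\begin{proof}
The first statement follows from Proposition \ref{prop:blocks}(a) and Corollary \ref{cor:system-surj}. For a system of type $(n-m+3;1,s)$, the hypothesis of Theorem \ref{thm:system} is $s(m-2)\le n-m+3$, which is equivalent to $(s+1)(m-2)\le n+1$. Under this hypothesis the transpose of $\mu''$ is injective. In the case of equality, its source and target have the same dimension by \eqref{eq:dims}.
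\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Take $F$ as in Notation \ref{notn:special}, with $w$ general and all $f_i=0$. If $(s+1)m\le n+1$, then both $\mu'$ and $\mu''$ are surjective by Proposition \ref{prop:surj}. Hence so is $\mu_F$, and Proposition \ref{prop:betti} applies.
\end{proof}

\section{Injectivity}\label{sec:inj}

The two injectivity statements differ in how we deal with the summand $C''$. For the first, we devote one of the $s$ cubics to it.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Suppose $sm\ge n+1$. In Notation \ref{notn:special}, take every $f_i$ to be $(0,\dots,0,1)$, and take the $w_{ij}$ to be general vectors with last coordinate $0$. By \eqref{eq:mu-special}, the last coordinate of $(\mu_F\xi)(T;i)$ is $\xi(i,T;i)$. Therefore $\ker\mu_F\subseteq C'$.

If $s=1$, then $m=n+1$ and $C'=0$. If $s\ge2$, the restriction of $\mu_F$ to $C'$ is a general difference system of type $(m;s-1,1)$. It is injective by Theorem \ref{thm:system}, because $n-m+1\le(s-1)m$. In both cases $\mu_F$ is injective, and Proposition \ref{prop:betti} applies.
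\end{proof}

For the second, all the cubics contribute to both blocks.

\begin{prop}\label{prop:inj}
For general $w$, the map $\mu'$ is injective if $(s+1)m\ge n+1$, and the map $\mu''$ is injective if $(s+1)(m-2)\ge n+1$.
\end{prop}

\begin{proof}
The first statement follows from Proposition \ref{prop:blocks}(a) and Theorem \ref{thm:system}.

For the second, set $n_0=(s+1)(m-2)-1\ge n$. By Proposition \ref{prop:surj}, we can choose $w_{ij}$ for $i,j\in[n_0]$ so that the map $\mu''$ in $n_0$ variables is bijective. Use the same vectors for $i,j\in[n]$, and let $\xi$ be in the kernel of the resulting map $\mu''$ in $n$ variables. Extend $\xi$ by zero to indices in $[n_0]$. If $R+i\subseteq[n]$, the right side of \eqref{eq:mu2} is unchanged by the extension. Otherwise all its terms vanish. So the extension lies in the kernel of the map in $n_0$ variables, and $\xi=0$. Injectivity for one $w$ implies injectivity for general $w$.
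\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Take $w$ general and all $f_i=0$. If $(s+1)(m-2)\ge n+1$, both blocks are injective by Proposition \ref{prop:inj}. Hence so is $\mu_F$, and Proposition \ref{prop:betti} applies.
\end{proof}

\section{The Betti table}\label{sec:remaining}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By \eqref{eq:difference}, Conjecture \ref{conj:boij} holds on a diagonal as soon as one of its two entries vanishes. The three hypotheses of Theorem \ref{thm:main} all fail exactly when
\[ sm\le n\quad\text{and}\quad n+2\le(s+1)m\le n+2s+2, \]
which is \eqref{eq:remaining}. An interval of $2s+1$ integers contains at most two multiples of $s+1$, which gives (a). Part (b) follows from \eqref{eq:remaining}, since $\lfloor n/m\rfloor$ takes at most $2\sqrt n$ positive values.

For (c), put $m_0=\lfloor(n+3)/(s+1)\rfloor$. Since $n\ge3$, we have $m_0+1\le n+1$, so \eqref{eq:difference} shows that $\beta_{m_0-1,m_0+1}>0$. The index is therefore at most $m_0-2$. By Theorem \ref{thm:main}(i), it is at least $\lfloor(n+1)/(s+1)\rfloor-2$. These bounds agree unless $s+1$ divides $n+2$ or $n+3$, in which case they differ by one.
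\end{proof}

\begin{ex}
Let $n=14$ and $s=4$, so the Hilbert function is $(1,14,56,4)$. Part (i) of Theorem \ref{thm:main} applies for $m\le3$, and part (ii) for $m\ge4$, so the entire Betti table is determined by \eqref{eq:difference}. The ideal is generated by $49$ quadrics, with $130$ linear and $945$ quadratic minimal first syzygies, and the linear strand stops there.

For $n=100$ and $s=13$, part (i) applies for $m\le7$, and part (ii) for $m\ge8$. The table is again determined, and the index is $5$. For $n=100$ and $s=3$, the index is $23$, and our results determine every diagonal except $m=26$ and $m=27$.
\end{ex}

On the diagonals which we do not determine, both blocks still have maximal rank, but one is injective and the other surjective. This gives the following bound.

\begin{prop}\label{prop:bound}
If $(n,s,m)$ satisfies \eqref{eq:remaining}, then a general level algebra has
\[ \beta_{m-2,m}\le\frac{(m-1)\bigl((s+1)m-n-1\bigr)}{m}\binom n{m-1}. \]
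\end{prop}

\begin{proof}
For general $w$, the map $\mu''$ is surjective by Proposition \ref{prop:surj}, so $\coker\mu_F$ is a quotient of $\coker\mu'$. The map $\mu'$ is injective by Proposition \ref{prop:inj}, so by \eqref{eq:dims} its cokernel has dimension
\[ s(m-1)\binom n{m-1}-(m-1)\binom nm. \]
This equals the stated bound, and we conclude by semicontinuity.
\end{proof}

\begin{rem}
When $(s+1)m$ equals $n+2$ or $n+3$, Conjecture \ref{conj:boij} predicts that $\mu_F$ is surjective. Proposition \ref{prop:bound} shows that its cokernel has dimension at most $\frac{2}{sm}\dim Z$. Removing the cokernel altogether by our method would require control of the connecting map $\ker\mu''\to\coker\mu'$. Kunte's examples have $s=1$ and $2m=n+3$, so at least in that case the characteristic must enter at this step.
\end{rem}

\begin{thebibliography}{BDDR}

\bibitem[Bo]{Bo} M. Boij, \emph{Betti numbers of compressed level algebras}, J. Pure Appl. Algebra \textbf{134} (1999), 111--131.

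\bibitem[BDDR]{BDDR} M. Boij, E. De Negri, A. De Stefani and M. E. Rossi, \emph{On the rate of generic Gorenstein $K$-algebras}, arXiv:2304.14842.

\bibitem[CRV]{CRV} A. Conca, M. E. Rossi and G. Valla, \emph{Gr\"obner flags and Gorenstein algebras}, Compositio Math. \textbf{129} (2001), 95--121.

\bibitem[EPSW]{EPSW} D. Eisenbud, S. Popescu, F.-O. Schreyer and C. Walter, \emph{Exterior algebra methods for the minimal resolution conjecture}, Duke Math. J. \textbf{112} (2002), 379--395.

\bibitem[Fa]{Fa} G. Farkas, \emph{Koszul divisors on moduli spaces of curves}, Amer. J. Math. \textbf{131} (2009), 819--867.

\bibitem[FL]{FL} R. Fr\"oberg and D. Laksov, \emph{Compressed algebras}, Complete intersections (Acireale, 1983), Lecture Notes in Math. 1092, Springer, 1984, 121--151.

\bibitem[GK]{GK} C. Greene and D. J. Kleitman, \emph{Strong versions of Sperner's theorem}, J. Combin. Theory Ser. A \textbf{20} (1976), 80--88.

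\bibitem[HS]{HS} A. Hirschowitz and C. Simpson, \emph{La r\'esolution minimale de l'id\'eal d'un arrangement g\'en\'eral d'un grand nombre de points dans $\mathbb P^n$}, Invent. Math. \textbf{126} (1996), 467--503.

\bibitem[HL]{HL} M. Hochster and D. Laksov, \emph{The linear syzygies of generic forms}, Comm. Algebra \textbf{15} (1987), 227--239.

\bibitem[Ia]{Ia} A. Iarrobino, \emph{Compressed algebras: Artin algebras having given socle degrees and maximal length}, Trans. Amer. Math. Soc. \textbf{285} (1984), 337--378.

\bibitem[JP]{JP} D. Jensen and S. Payne, \emph{Tropical independence II: The maximal rank conjecture for quadrics}, Algebra Number Theory \textbf{10} (2016), 1601--1640.

\bibitem[Ku]{Ku} M. Kunte, \emph{Gorenstein modules of finite length}, Math. Nachr. \textbf{284} (2011), 899--919.

\bibitem[LOTZ]{LOTZ} F. Liu, B. Osserman, M. Teixidor i Bigas and N. Zhang, \emph{Limit linear series and ranks of multiplication maps}, Trans. Amer. Math. Soc. \textbf{374} (2021), 367--405.

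\bibitem[Lo]{Lo} A. Lorenzini, \emph{The minimal resolution conjecture}, J. Algebra \textbf{156} (1993), 5--35.

\bibitem[MMN]{MMN} J. Migliore, R. M. Mir\'o-Roig and U. Nagel, \emph{Minimal resolution of relatively compressed level algebras}, J. Algebra \textbf{284} (2005), 333--370.

\bibitem[Vo1]{Vo1} C. Voisin, \emph{Green's generic syzygy conjecture for curves of even genus lying on a K3 surface}, J. Eur. Math. Soc. \textbf{4} (2002), 363--404.

\bibitem[Vo2]{Vo2} C. Voisin, \emph{Green's canonical syzygy conjecture for generic curves of odd genus}, Compos. Math. \textbf{141} (2005), 1163--1190.

\end{thebibliography}

\end{document}
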